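# Four subgroups $\mathrm{PSL}_2(r)$ of $F_4$ and $E_7$: conjugacy and maximality by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachera determined the conjugacy classes of $\mathrm{PSL}_2(25)$ and $\mathrm{PSL}_2(27)$ in groups of type $F_4$, and of $\mathrm{PSL}_2(29)$ and $\mathrm{PSL}_2(37)$ in groups of type $E_7$, and showed that their normalisers are maximal subgroups. His proof uses Magma to solve for generators in dimensions 52 and 133. We prove the theorem by hand. Each embedding is recovered from one operator on the minimal module, and that operator splits into blocks of size at most 2.

## 1 Introduction

The hardest maximal subgroups of a finite exceptional group to classify are the almost simple ones that do not come from algebraic subgroups of positive dimension.

**Definition 1.1.** A finite simple subgroup of a simple algebraic group $\mathbf G$ in characteristic $p$ is *non-generic* if it is not of Lie type in characteristic $p$. It is *Lie primitive* if its only closed overgroup of positive dimension is $\mathbf G$.

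The isomorphism types of non-generic subgroups were listed by Liebeck and Seitz [LS99]. Their list leaves open the conjugacy classes, fields of definition and maximality. For four subgroups these are given by the main theorem of Pachera [Pa], which we reprove.

**Theorem 1.2.** *Choose a row of Table 1, and let $H=\mathrm{PSL}_2(r)$ be the socle of $N$. Let $\mathbf G$ be the adjoint algebraic group of the given type in characteristic $p$, and $G$ the finite simple group of that type over $\mathbb F_q$.*

1. *There are $n(\mathbf G)$ classes of subgroups isomorphic to $H$ in $\mathbf G$, and $n(G)$ in $G$. In both groups their normalisers are isomorphic to $N$.*
2. *These normalisers are maximal in $G$, and each class has stabiliser* Stab *in $\mathrm{Out}(G)$.*
3. *In both groups, each class of subgroups gives two classes of embeddings of $N$, or six if $r=27$.*

| Type | $N$ | Conditions on $p$ | $q$ | $n(\mathbf G)$ | $n(G)$ | Stab |
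|---|---|---|---|---|---|---|
| $F_4$ | $\mathrm{PSL}_2(25).2$ | $p\ne5$ | $p$ | 1 | 1 | 1 |
| $F_4$ | $\mathrm{PSL}_2(27)$ | $p\equiv\pm1 \bmod 7$ | $p$ | 1 | 1 | 1 |
| $F_4$ | $\mathrm{PSL}_2(27)$ | $p\equiv\pm2,\pm3 \bmod 7$ | $p^3$ | 1 | 1 | $\langle\phi\rangle$ |
| $E_7$ | $\mathrm{PSL}_2(29)$ | $p\equiv\pm1 \bmod 5$, square mod 29 | $p$ | 2 | 4 | 1 |
| $E_7$ | $\mathrm{PSL}_2(29)$ | $p\equiv\pm1 \bmod 5$, non-square mod 29 | $p^2$ | 2 | 4 | $\langle\phi\rangle$ |
| $E_7$ | $\mathrm{PSL}_2(29)$ | $p\equiv\pm2 \bmod 5$ | $p^2$ | 2 | 4 | 1 |
| $E_7$ | $\mathrm{PSL}_2(37)$ | square mod 37 | $p$ | 1 | 2 | 1 |
| $E_7$ | $\mathrm{PSL}_2(37)$ | non-square mod 37 | $p^2$ | 1 | 2 | $\langle\phi\rangle$ |

*Table 1. Throughout $p\ge5$, and for $E_7$ also $p\nmid|H|$. The field automorphisms of $G$ are generated by $\phi$. The extension $\mathrm{PSL}_2(25).2$ is by the field-diagonal automorphism.*

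*Remark.* We have corrected two counts in [Pa]. For $E_7$, the number $n(G)$ is assigned there to the finite adjoint group and doubled for the simple group. It belongs to the simple group, as in Craven's table [Cr22]. For $r=27$, there are two classes of embeddings for each of three modules, and so six in all.

Pachera adapts an algorithm of Griess and Ryba [GR01]. He constructs a Borel subgroup of $H$ by computer and finds all extensions to $H$, from systems of up to 931 linear equations followed by a search through their solutions. Craven [Cr22, Cr23] builds on this and treats the remaining characteristics, also by computer.

Two ideas below come from earlier work. Studying subgroups of $F_4$ and $E_6$ through invariant trilinear forms goes back to Aschbacher [As], Magaard [Ma], and Cohen and Wales [CW]. Seeking the Lie algebra of $E_7$ as an invariant subalgebra of a classical one is the subalgebra method of [GR02, Cr22]. What we add is a choice of operator that makes the equations solvable by hand.

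We take the existence of the four subgroups from [LS99] and do not reprove it; see [CW, KR, Se] for constructions, some of which use a computer. Pachera's separate theorem on $\mathrm{Alt}_6$ is not treated here. Section 2 collects the tools, and Section 3 proves Theorem 1.2.

## 2 Background material

### 2.1 Representations of $\mathrm{SL}_2(r)$

Let $\nu$ generate $\mathbb F_r^\times$, let $d=(r-1)/2$, and let $U$ be the upper unitriangular group. Put
$$\delta=\begin{pmatrix}\nu&0\\0&1\end{pmatrix},\qquad s=\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix},\qquad t=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B=\langle U,s\rangle .$$
We keep these names modulo scalars, where $s=\delta^2$. The group $\mathrm{Out}(H)$ is abelian, generated by $\delta$ and the field automorphism $\gamma$.

Fix a non-trivial $\gamma$-invariant character $\psi$ of $U\cong\mathbb F_r$. For a module $M$, write $M(a)$ for the subspace on which $U$ acts by $x\mapsto\psi(ax)$. The non-trivial characters of $U$ form one cycle under $\delta$ and two cycles of length $d$ under $s$.

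The complex irreducible modules [Bo] are the trivial module, the Steinberg module of degree $r$, and the constituents of the following.

- The principal series $I(\chi)$, of degree $r+1$, is induced from a character $\chi\neq1$ of $B/U$. Each non-trivial character of $U$ occurs once, and $s$ has eigenvalues $\chi(s)^{\pm1}$ on the plane fixed by $U$.
- The cuspidal module $R(\theta)$, of degree $r-1$, is attached to a character $\theta\ne1$ of the torus of order $r+1$. Each non-trivial character of $U$ occurs once. Its character is $-\theta-\theta^{-1}$ on non-central elements of that torus, and $0$ on those of $\langle s\rangle$.

These are irreducible unless $\chi$ or $\theta$ has order 2, when they split into two halves exchanged by $\delta$. Each half involves one $s$-cycle of characters of $U$.

We also need $p=13$ for $r=25,27$. There the modules of degrees 13 and 26 are irreducible and projective. For $r=27$ the only other irreducible $H$-modules are the trivial and Steinberg modules, and both have $U$-fixed vectors.

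For the rest of this subsection let $r\in\{29,37\}$, and make all modules unitary. All irreducible modules are self-dual. Call the halves of the reducible principal series $W_\pm$. Their characters differ only on the two classes of elements of order $r$ in $H$, with representatives $u,u'$. The values there are $(1\pm\sqrt r)/2$ and $(1\mp\sqrt r)/2$. The halves of degree $d$ take the two values $(-1\pm\sqrt r)/2$ on these classes.

The next lemma is the usual averaging identity for equiangular lines and subspaces.

**Lemma 2.1.** *Let $M$ be irreducible, let $\Pi$ be the orthogonal projection onto a $B$-stable subspace of dimension $m$, and put $\Pi^t=t\Pi t^{-1}$. Then*
$$m+r\operatorname{tr}(\Pi\Pi^t)=(r+1)m^2/\dim M.$$

*Proof.* The set $\{1\}\cup Ut$ is a transversal for $B$. By Schur's lemma, the sum of $g\Pi g^{-1}$ over this set is the scalar $(r+1)m/\dim M$. Multiply by $\Pi$ and take traces. ∎

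Call a vector in an $H$-module *odd* if it is fixed by $U$ and negated by $s$. It has *type* $W\in\{W_+,W_-\}$ if it lies in the $W$-isotypic component. By Frobenius reciprocity, the space of odd vectors is the direct sum of those of the two types. The odd vectors of type $W$ form a space whose dimension is the multiplicity of $W$.

**Lemma 2.2.**

1. *An odd vector $Y$ of either type satisfies $\langle tY,Y\rangle=\pm\|Y\|^2/\sqrt r$.*
2. *In a module with character $\xi$, the multiplicity of $W_+$ minus that of $W_-$ is $(\xi(u)-\xi(u'))/\sqrt r$.*

*Proof.* If $Y\ne0$, it generates a copy of $W_\pm$, in which it spans a $B$-stable line. Lemma 2.1 gives $|\langle tY,Y\rangle|^2=\|Y\|^4/r$. The inner product is real because $t^2=1$ in $H$. Part 2 is the character inner product, since $|C_H(u)|=r$. ∎

We apply this to spaces $\mathrm{Hom}(M,M')$, with $\langle Y,Z\rangle=\operatorname{tr}(YZ^*)$. An odd map sends $M(a)$ to $M'(a)$. On the spaces with $a\ne0$, it is freely determined by its restrictions for one square $a$ and one non-square $a$.

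### 2.2 Subgroups of exceptional groups

Let $V$ be the minimal module, of dimension 26 or 56, and let $L$ be the Lie algebra of $\mathbf G$. For $E_7$, an embedding of $H$ lifts to a homomorphism from $\mathrm{SL}_2(r)$ to the simply connected group. Thus $\mathrm{SL}_2(r)$ acts on $V$ with scalar centre, and $L\subset\mathrm{End}(V)$ as $H$-modules. In the following statements $p$ is $0$ or as in Table 1.

**Theorem 2.3** ([LS99, Theorem 2 and Corollary 4]; see also [Li, Chapter 1]). *The group $\mathbf G$ has subgroups isomorphic to $H$, and all are Lie primitive. The only other non-generic simple subgroup of order divisible by $|H|$ is ${}^3D_4(2)$, for $r=27$.*

The centraliser of a non-identity element of $\mathbf G$ is proper and of positive dimension. So is the stabiliser of a non-zero vector of $V$ or $L$. Hence $C_{\mathbf G}(H)=1$, and neither $V$ nor $L$ has a trivial submodule.

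**Theorem 2.4** ([LS90, Theorem 2], [CLSS], [LST]). *A maximal subgroup of $G$ is of one of the following kinds:*

- *(a) a subgroup of a proper closed positive-dimensional subgroup of $\mathbf G$;*
- *(b) a subfield subgroup;*
- *(c) $3^3{:}\mathrm{SL}_3(3)$ in $F_4(p)$;*
- *(d) almost simple with non-generic socle;*
- *(e) almost simple, with socle of Lie type in characteristic $p$ and of untwisted rank at most half that of $\mathbf G$.*

**Theorem 2.5** (Larsen [GR98, Theorem A.12]; Serre [Se, §5]). *If $p\nmid|H|$, the number of classes of embeddings $H\to\mathbf G$ is the same as over $\mathbb C$. The character on $L$ of each complex embedding is the Brauer character of an embedding in characteristic $p$.*

In particular, if the complex classes have distinct characters on $L$, then the same characters label the classes in characteristic $p$.

### 2.3 The trilinear form for $F_4$

In type $F_4$, the group $\mathbf G$ is the automorphism group of the Albert algebra $J$, and $V$ is the trace-zero part of $J$ [SV]. Equivalently, $\mathbf G\le\mathrm{SL}(V)$ is the full stabiliser in $\mathrm{GL}(V)$ of the symmetric forms $(x,y)=\operatorname{tr}(xy)$ and $f(x,y,z)=\operatorname{tr}((xy)z)$.

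Any symmetric trilinear form defines a commutative product by $(x*y,z)=f(x,y,z)$. For the form above, $x*x=x^2-\frac13(x,x)$, and the Cayley–Hamilton identity of $J$ gives
$$(x*x)*x=\tfrac16(x,x)\,x. \tag{1}$$

Fix an irreducible orthogonal $H$-module $M$. Suppose that an embedding $\rho$ *affords* $M$, meaning that it makes $V\cong M$. By Schur's lemma the isomorphism can be scaled to an isometry. We pull $f$ back to an $H$-invariant form $f_\rho$ on $M$.

**Lemma 2.6.** *If $f_\rho$ and $f_{\rho'}$ are proportional, then $\rho$ and $\rho'$ are conjugate.*

*Proof.* By (1) the factor is $\pm1$. Negating one isometry if necessary makes it $1$. The composite $V\to M\to V$ then lies in $\mathbf G$ and conjugates $\rho$ to $\rho'$. ∎

### 2.4 An odd element in the Lie algebra of $E_7$

**Lemma 2.7.** *Let $H<E_7(\mathbb C)$, with $r\in\{29,37\}$.*

1. *$L$ is the sum of one module $W\in\{W_+,W_-\}$, three irreducible principal series and, if $r=29$, one irreducible cuspidal module.*
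2. *$W$ contains an odd vector $X$ with eigenvalues $3,1,-1,-3$ on $V$. For $r=37$ the multiplicities are $1,27,27,1$. For $r=29$ they are $7,21,21,7$, and the centraliser of $X$ is a Levi subgroup of type $A_6$.*
3. *The $H$-conjugates of $X$ generate $L$ as a Lie algebra.*

*Proof.* As $B$ is supersoluble, it normalises a maximal torus $\mathbf T$ [BS]. The Weyl group $\{\pm1\}\times\mathrm{Sp}_6(2)$ has order prime to $r$, so $U\le\mathbf T$. Since $\langle s\rangle$ acts faithfully on $U$, the image $w$ of $s$ in the Weyl group has order $d=14$ or $18$.

The group $\mathrm{Sp}_6(2)$ has no elements of these orders, and one class each of orders 7 and 9 [At]. So $-w$ has order 7 or 9 and, up to conjugacy, lies in the Weyl group of the standard Levi subgroup $A_6$ or $E_6$. On $\mathrm{Lie}(\mathbf T)$, the eigenvalues of $s$ are therefore $-1$ and the six primitive $d$-th roots of unity. The $(-1)$-eigenspace is spanned by twice a fundamental coweight, $X=2\omega_2^\vee$ or $2\omega_7^\vee$ respectively. These give the standard gradings of $V$ in part 2.

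By Frobenius reciprocity, $L$ contains three distinct principal series and one of $W_\pm$. This accounts for dimension 133 if $r=37$, and 105 if $r=29$. In the latter case the remaining 28 dimensions have no trivial summand, so form an irreducible cuspidal module. This proves parts 1 and 2.

The normaliser of the subalgebra generated by $W$ contains $H$ and has positive dimension, so it is $\mathbf G$. Hence that subalgebra is $L$. ∎

**Corollary 2.8.** *The operator $X$ stabilises no proper non-zero $\mathrm{SL}_2(r)$-submodule of $V$. Two embeddings, with operators $X$ and $X'$, are conjugate if some isomorphism between their modules $V$ carries $X$ to $X'$.*

*Proof.* A submodule stable under $X$ is stable under $L$, by Lemma 2.7(3). For the same reason, an isomorphism carrying $X$ to $X'$ normalises $L$. It induces an element of $\mathrm{Aut}(L)=\mathbf G$ that conjugates one embedding to the other. ∎

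## 3 Primitive subgroups

### 3.1 General strategy

Let $\mathcal E$ be the set of $\mathbf G$-classes of embeddings $H\to\mathbf G$. It is non-empty by Theorem 2.3. It carries commuting actions of $\mathrm{Out}(H)$ and of the standard $p$-power Frobenius map $F$. In each case we identify the module $V$, then determine $\mathcal E$ with these two actions. Section 3.6 deduces Theorem 1.2.

### 3.2 Embedding of $\mathrm{PSL}_2(25)$ in $F_4$

Here $p\ne2,3,5$, and $\omega$ is a primitive cube root of unity.

**Lemma 3.1.** *The fixed algebra $J^U$ is spanned by three orthogonal idempotents, which $s$ permutes cyclically. Moreover $V\cong I(\chi)$ with $\chi$ of order 3.*

*Proof.* The codimension of $V(0)$ is 12 or 24. If it were 12, then $V(0)\cap tV(0)$ would be non-zero and fixed by $H$. So $\dim J^U=3$.

The group $U\cong5^2$ lies in a maximal torus [SS, II.5.1], and so fixes three orthogonal primitive idempotents. They span $J^U$. Hence $s$ permutes them and the three corresponding 8-dimensional Peirce spaces. Those spaces involve only non-trivial characters of $U$, whose $s$-cycles have length 12, so $s$ stabilises none of them. Thus $s$ has eigenvalues $\omega^{\pm1}$ on $V(0)$, and Frobenius reciprocity identifies $V$. ∎

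The module $I(\chi)$ extends to $\mathrm{PGL}_2(25)$ so that $V(0)$ has a basis $v_+,v_-$ with $\delta v_\pm=\omega^{\pm1}v_\pm$. These vectors are isotropic and $(v_+,v_-)\ne0$. Since $\delta$ normalises $H$ it scales the bilinear form, and so it is an isometry. It has order 24 and cycles the lines $V_i=\delta^iV(1)$, $i\in\mathbb Z/24$. Therefore $\det\delta=-1$.

Each Peirce space is a sum of eight lines $V_i$, and $s:i\mapsto i+2$ cycles the three spaces. The one containing $V_0$ therefore consists of the $V_i$ with $i\equiv0$ or $m \pmod 6$, for some odd $m$. The residue $m$ is an invariant of the class of the embedding.

**Theorem 3.2.** *$\mathcal E$ has two elements, given by $m=\pm1$. Both $\delta$ and $\gamma$ exchange them, and $F$ fixes them.*

*Proof.* Let $\mathcal T$ be the space of $H$-invariant symmetric trilinear forms on $V$. For a form in $\mathcal T$, define scalars $b_\pm(i)$ by
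$$v_\pm*x=\omega^{\mp i}\,b_\pm(i)\,x\qquad(x\in V_i).$$
By $s$-invariance they depend only on the parity of $i$. If the form is $\delta$-invariant, they are independent of $i$. Also $v_+*v_-=0$ and $v_+*v_+\in\langle v_-\rangle$, by comparing eigenvalues of $s$.

As $v_+$ generates $V$, the form is determined by multiplication by $v_+$. So it is determined by $b_+(0)$, $b_+(1)$ and $v_+*v_+$, and $\dim\mathcal T\le3$.

Two $\delta$-invariant members of $\mathcal T$ are
$$f_\pm(x,y,z)=\sum_{g\in\{1\}\cup Ut}(gv_\pm,x)(gv_\pm,y)(gv_\pm,z).$$
Take $v\in V(0)$ and non-zero $x\in V(a)$, $y\in V(-a)$, with $a\ne0$. Then
$$f_+(v,x,y)=25\,(tv_+,v)(tv_+,x)(tv_+,y).$$
The vectors $gv_+$ span $V$, while $v_+,x,y$ are $U$-eigenvectors orthogonal to $v_+$. So none of these three is orthogonal to $tv_+$. On the other hand $(tv_+,v_-)=0$, since both vectors have $s$-eigenvalue $\omega$. Thus $f_+$ has $b_+\ne0$ and $b_-=0$. The reverse holds for $f_-$.

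For the form of an embedding, $v_\pm$ acts as a scalar on each Peirce space. Hence
$$b_+(1)=\omega^mb_+(0),\qquad b_-(1)=\omega^{-m}b_-(0). \tag{2}$$
If $m=3$, the solutions of (2) form a space of dimension at most 2, which must be $\langle f_+,f_-\rangle$. Then $\delta\in\mathbf G$, contradicting $\det\delta=-1$.

If $m=\pm1$, the solution space meets $\langle f_+,f_-\rangle$ trivially, so has dimension at most 1. By Lemma 2.6, $m$ determines the class.

The automorphisms $\delta$ and $\gamma$ act on indices by $i\mapsto i+1$ and $i\mapsto5i$. Both replace $m$ by $-m$, so both values occur. Finally, $F$ raises characters of $U$ to the $p$-th power. As $\mathbb F_5^\times=\langle\nu^6\rangle$, this preserves indices modulo 6. ∎

### 3.3 Embedding of $\mathrm{PSL}_2(27)$ in $F_4$

Here $p\ne2,3,7$.

**Lemma 3.3.** *$V$ is one of the three modules $R(\theta)$ with $\theta$ of order 14. Its space of $H$-invariant trilinear forms has dimension 2.*

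*Proof.* Inversion exchanges the two $s$-cycles of characters of $U$, each of length 13. As $V$ is faithful and self-dual, every non-trivial character occurs exactly once. So $V\cong R(\theta)$ for a character $\theta\ne1$ of a cyclic group of order 14.

The group $H$ has 728 elements of order 3 and 351 cyclic subgroups of order 14. Since $\theta^3\neq1$, the invariant trilinear forms have dimension
$$(26^3-728+351\cdot8)/9828=2.$$
This also holds for $p=13$, because $V$ is projective.

Suppose that $\theta$ has order 2, so $V=A\oplus A^*$ with $A\not\cong A^*$ and both summands totally isotropic. A non-zero invariant form on $A\times A\times A^*$ or $A^*\times A^*\times A$ would give three independent forms on $V$, by permuting the arguments. So there is none. The map acting as $\omega$ on $A$ and $\omega^{-1}$ on $A^*$ then lies in $C_{\mathbf G}(H)$, a contradiction.

If $\theta$ has order 7, involutions have trace $-2$ on $V$. But involutions of $F_4$ have trace $2$ or $-6$ [CW]. ∎

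**Theorem 3.4.** *$\mathrm{Out}(H)\cong C_6$ acts regularly on $\mathcal E$. The map $F$ acts as an element of $\langle\gamma\rangle$, which is trivial exactly when $p\equiv\pm1\pmod 7$.*

*Proof.* We first show that at most two classes afford a given module. Otherwise, by Lemma 2.6, the plane of invariant forms contains three pairwise non-proportional symmetric forms satisfying (1).

The map $x\mapsto(x*x)*x$ depends quadratically on the form. Modulo multiples of $x\mapsto(x,x)x$, it vanishes on three lines of the plane, and hence on the whole plane. So
$$(x*x)*x=\kappa(f)\,(x,x)\,x$$
for every form $f$ in the plane, where $\kappa$ is a quadratic form. Choose $f\ne0$ with $\kappa(f)=0$.

Write $\ell_x$ for multiplication by $x$. Linearising $(x*x)*x=0$ gives
$$\ell_{x*y}=-(\ell_x\ell_y+\ell_y\ell_x).$$
Taking $y=x$ and then $y=x*x$ gives $\ell_x^3=0$. By Jacobson's form of Engel's theorem [Ja, II.2], a space of nilpotent operators closed under anticommutators generates a nilpotent algebra. So the submodule $V*V$ is proper, and hence zero. This contradicts $f\neq0$.

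Next, $U$ lies in no torus, since $V(0)=0$. The group $\mathbf G$ has one class of non-toral subgroups $3^3$. Their normalisers are $3^3{:}\mathrm{SL}_3(3)$, and one of them lies in $F_4(p)$ [Gr, Table II], [CLSS, Theorem 1]. As $\delta$ has determinant $\nu^{13}=-1$ on $U$, an embedding $\rho$ is never conjugate to $\rho\delta$. Also $\delta$ fixes the three modules and $\gamma$ cycles them. This proves regularity.

It follows that $F$ acts on $\mathcal E$ as an element of $\mathrm{Out}(H)$. Choose $\rho$ with $\rho(U)\le F_4(p)$. Then $F\rho$ and $\rho$ agree on $U$, so that element has determinant 1 on $U$ and lies in $\langle\gamma\rangle$. It is trivial exactly when $\theta^p=\theta^{\pm1}$. ∎

### 3.4 Embedding of $\mathrm{PSL}_2(37)$ in $E_7$

In this subsection and the next we work over $\mathbb C$, with $X$ and $W$ as in Lemma 2.7. Theorem 2.5 transfers the descriptions of $\mathcal E$ to all $p\nmid|H|$.

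**Lemma 3.5.** *$V=A\oplus P$, where $A$ is irreducible of degree 18 and $P=I(\chi)$ with $\chi$ of order 4. Moreover $X^2=1$ on $V(a)$ for all $a\ne0$.*

*Proof.* The module $V$ has a central character and no trivial summand, so its degrees are $18+38$ or $19+37$. The second is impossible because $V$ is symplectic.

The eigenlines of $X$ for $\pm3$ are stable under $U$ and $s^2$, and $s^2$ fixes no non-trivial character of $U$. So they span the plane $V(0)$, and $X^2=1$ on the other spaces $V(a)$. Since $s$ exchanges these two lines, $\chi(s)+\chi(s)^{-1}=0$. ∎

**Theorem 3.6.** *$\mathcal E$ has two elements, exchanged by $\delta$. They are distinguished by the trace $(7\pm\sqrt{37})/2$ of $u$ on $L$.*

*Proof.* The trace is given by Lemma 2.7(1), and $\delta$ changes the sign in it. As there are two choices for $A$, it suffices to show that $A$ determines the class.

Write $X$ in blocks with respect to $A\oplus P$. Each block is odd of type $W$, and the off-diagonal blocks are non-zero by Corollary 2.8.

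The odd vectors in each of $\mathrm{End}(A)$ and $\mathrm{Hom}(A,P)$ form a line. Let $\alpha,\alpha'$ be the traces of $u,u'$ on $A$. Their traces on $P$ are 1, and $\alpha+\alpha'=-1$ gives
$$\alpha^2-\alpha'^2=-(\alpha-\alpha').$$
By Lemma 2.2(2), the two lines have opposite types. So $A$ determines $W$, and the block of $X$ in $\mathrm{End}(A)$ is zero.

Choose $a,b\ne0$ with $A(a)\ne0$ and $A(b)=0$. On $V(a)=A(a)\oplus P(a)$, the operator $X$ has a matrix $\left(\begin{smallmatrix}0&y\\z&x\end{smallmatrix}\right)$ with square 1. Hence $x=0$ and $yz=1$. On the line $V(b)$ it is $\pm1$. After changing the sign of $X$ if necessary and rescaling $A$, we have
$$X|_{V(b)}=1,\qquad X|_{V(a)}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Let $X'$ come from a second embedding with the same module, normalised in the same way. Then $Y=X-X'$ is odd of type $W$ and vanishes on every $V(c)$ with $c\ne0$. So $Y\in\mathrm{End}(P)$ and $Y=\Pi Y\Pi$, where $\Pi$ is the projection onto $P(0)$.

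Put $C=\Pi t\Pi$. Lemma 2.1 gives $\operatorname{tr}(CC^*)=\operatorname{tr}(\Pi\Pi^t)=2/37$, which bounds the square of the operator norm of $C$. By Lemma 2.2(1),
$$\frac{\|Y\|^2}{\sqrt{37}}=|\langle tYt^{-1},Y\rangle|=|\langle CYC^*,Y\rangle|\le\frac{2}{37}\|Y\|^2 .$$
Hence $Y=0$, and Corollary 2.8 applies. ∎

### 3.5 Embedding of $\mathrm{PSL}_2(29)$ in $E_7$

**Lemma 3.7.** *After changing the sign of $X$ if necessary, there is $c\in\{1,8\}$ such that $X$ has eigenvalues $3,-1$ on $V(c)$ and $1,-1$ on $V(8c)$. The value of $c$ determines $W$. Moreover $V=R_1\oplus R_2$ with $R_1,R_2$ irreducible cuspidal, and there are at most two possibilities for $V$.*

*Proof.* The non-trivial degrees are $14,15,28,29,30$. Only 14 and 28 can occur in a sum equal to 56, so $V(0)=0$.

The group $U=[U,s^2]$ lies in the derived group $\mathrm{SL}_7$ of the centraliser of $X$. As modules for $\mathrm{SL}_7$, the eigenspaces of $X$ for $3$ and $-1$ are a natural module $E$ and $\Lambda^2E$. The other two eigenspaces are their duals.

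Since $s^2$ stabilises $E$, the characters of $U$ on $E$ are labelled by a coset $cD$ of the fourth powers
$$D=\{1,\,7^{\pm1},\,16^{\pm1},\,23^{\pm1}\}\subset\mathbb F_{29}^\times .$$
The four cosets are $\pm D$ and $\pm8D$, so the sign of $X$ can be chosen to make $c\in\{1,8\}$. The characters on $\Lambda^2E$ are labelled by
$$(1+7)cD=8cD,\qquad(1+16)cD=-8cD,\qquad(1+23)cD=cD .$$
This gives the stated eigenvalues. Also $c$ determines the class of $u$ in $\mathrm{SL}_7$, hence its trace on $L$, and hence $W$.

Every $V(a)$ with $a\ne0$ has dimension 2, so the two modules of degree 14 occur equally often. Thus $V=R_1\oplus R_2$ with $R_i=R(\theta^{j_i})$, where $\theta$ is a faithful character of the torus of order 30.

An element of order 3 has trace $-2$ on $R_i$ if $3\mid j_i$, and $1$ otherwise. Its possible traces on $V$ are $-25,-7,2,20$ [CG]. So $3\nmid j_i$, and both $R_i$ are irreducible. The irreducible $H$-modules are orthogonal [At], a fact we use below.

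The odd vectors in $\mathrm{Hom}(R_i,R_k)$ form a plane. By Lemma 2.2(2),
$$\text{the odd vectors of type }W\text{ in }\mathrm{Hom}(R_i,R_k)\text{ form a line.} \tag{3}$$
If $R_1\cong R_2$, all four blocks of $X$ would be multiples of one operator. The matrices of $X$ on $V(c)$ and $V(8c)$ would then be proportional, contradicting their eigenvalues. So $R_1\not\cong R_2$. Both summands are therefore symplectic, hence faithful, and $j_1,j_2$ are odd.

It remains to consider an element $\lambda(\zeta)$ of order 5, where $\lambda$ is a cocharacter and $\zeta$ a fifth root of unity. For the roots $\alpha$ and the weights $\mu$ of $V$,
$$\sum\alpha(\lambda)^2=3\sum\mu(\lambda)^2,\qquad 24\sum\mu(\lambda)^4=\Big(\sum\mu(\lambda)^2\Big)^2 .$$
Indeed, the Weyl group invariants of degrees 2 and 4 are unique up to scalars, and the constants can be read off at $2\omega_7^\vee$.

Let $R(\theta^j)$ be the cuspidal summand of $L$. On a subgroup of order 5, the character of $R(\theta^j)$ is six regular characters minus $\theta^j+\theta^{-j}$, and likewise for the $R_i$. The other summands of $L$ restrict to multiples of the regular character. Modulo 5, the two identities therefore become
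$$j^2\equiv3(j_1^2+j_2^2),\qquad 3-2(j_1^4+j_2^4)\equiv(j_1^2+j_2^2)^2 .$$
The first excludes $j_1^2+j_2^2\equiv\pm1$, and the second excludes $j_1^2+j_2^2\equiv0$. Thus
$$j^2\equiv j_1^2\equiv j_2^2\not\equiv0\pmod 5. \tag{4}$$
Up to signs modulo 30, the pair $\{j_1,j_2\}$ is $\{1,11\}$ or $\{7,13\}$. ∎

**Lemma 3.8.** *A non-zero odd endomorphism $Y$ of $R_i$ of type $W$ is invertible.*

*Proof.* Otherwise $Y$ vanishes on one $s$-cycle of lines $R_i(a)$. After scaling, $Y=\Pi_1-\Pi_2$, where $\Pi_1$ projects onto the sum of an $s^2$-cycle of seven lines and $\Pi_2=s\Pi_1s^{-1}$.

The projection $\Pi=\Pi_1+\Pi_2$ has $B$-stable image of dimension 14. Conjugation by $s$ shows that $\operatorname{tr}(\Pi_2\Pi_2^t)=\operatorname{tr}(\Pi_1\Pi_1^t)$. Lemmas 2.1 and 2.2(1) now give
$$4\operatorname{tr}(\Pi_1\Pi_1^t)=\operatorname{tr}(\Pi\Pi^t)+\langle tYt^{-1},Y\rangle=\frac{196}{29}\pm\frac{14}{\sqrt{29}} .$$
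But $29\Pi_1$ is a combination of elements of $U$ with algebraic integer coefficients. So
$$29^2\operatorname{tr}(\Pi_1\Pi_1^t)=1421\pm\tfrac{203}{2}\sqrt{29}$$
would be an algebraic integer, which it is not. ∎

**Theorem 3.9.** *$\mathcal E$ has four elements. They are distinguished by the traces on $L$ of $u$ and of a fixed element of order 5, namely $(5\pm\sqrt{29})/2$ and $(1\pm\sqrt5)/2$. The automorphism $\delta$ changes only the first sign.*

*Proof.* The traces are given by Lemma 2.7(1) and (4). Applying automorphisms of $\mathbb C$ to one embedding produces all four pairs of signs. By Lemma 3.7, it suffices to show that $V$ and $c$ determine the class. They determine $W$, so by (3) we can write
$$X=\begin{pmatrix}x_1Y_1&yZ\\ zZ^*&x_2Y_2\end{pmatrix}$$
with fixed non-zero odd maps $Y_1,Y_2,Z$ of type $W$. The adjoint $Z^*$ also has type $W$, since $W$ has real character.

The traces of $X$ on $V(c)$ and $V(8c)$ give two linear equations
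$$\ell(x_1,x_2)=2,\qquad \ell'(x_1,x_2)=0 .$$
By Lemma 3.8, $\ell'\ne0$. As the equations have a solution, $\ell$ is not a multiple of $\ell'$. So they determine $x_1$ and $x_2$.

Since 8 is a non-square, $Z$ is non-zero on $R_2(c)$ or $R_2(8c)$. The determinant of $X$ on the corresponding plane then determines $yz$. By Corollary 2.8, $y\ne0$, so rescaling $R_2$ makes $y=1$. Now $X$ is determined, and Corollary 2.8 finishes the proof. ∎

### 3.6 Conjugacy and maximality in the finite groups

*Proof of Theorem 1.2.* The $\mathbf G$-classes of subgroups are the orbits of $\mathrm{Out}(H)$ on $\mathcal E$. Since $C_{\mathbf G}(H)=1$, the point stabilisers are $N_{\mathbf G}(H)/H$. Theorems 3.2, 3.4, 3.6 and 3.9 therefore give $n(\mathbf G)$ and $N$.

For $E_7$, the map $F$ raises eigenvalues to the $p$-th power. So it changes the sign of $\sqrt r$ exactly when $p$ is a non-square modulo $r$, and that of $\sqrt5$ exactly when $p\equiv\pm2\pmod5$. In every row of Table 1, all orbits of $F$ on $\mathcal E$ thus have length $e$, where $q=p^e$.

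**Classes in $G$.** Write $\mathbf G(p^a)$ for the fixed group of $F^a$. We apply the Lang–Steinberg theorem [SS, I.2], using $C_{\mathbf G}(H)=1$. A class in $\mathcal E$ contains embeddings into $\mathbf G(p^a)$ exactly when $e\mid a$, and these form one $\mathbf G(p^a)$-class. So $\mathbf G(q)$ has $n(\mathbf G)$ classes of subgroups $H$.

If $H\le\mathbf G(q)$ and $g\in N_{\mathbf G}(H)$, then $g^{-1}F^e(g)$ centralises $H$. Hence $N\le\mathbf G(q)$. For $F_4$ we have $G=\mathbf G(q)$. For $E_7$, the group $G$ has index 2 in $\mathbf G(q)$ and contains the perfect group $N=H$. Each class then splits into two $G$-classes, exchanged by the diagonal automorphism. This proves part 1.

As $N$ is self-normalising and $\mathrm{Aut}(N)=\mathrm{Aut}(H)$, each class gives $|\mathrm{Aut}(H):N|$ classes of embeddings. This proves part 3.

**Stabilisers.** The abelian group $\mathrm{Out}(G)$ is generated by $\phi$, of order $e$, and for $E_7$ by the diagonal automorphism. The stabiliser is therefore trivial if $e=1$. It is also trivial if $F$ exchanges two $\mathbf G$-classes of subgroups, that is, if $r=29$ and $p\equiv\pm2\pmod 5$.

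In the other cases $F$ acts on $\mathcal E$ as an automorphism $\alpha$ of $H$ of order $e$: a power of $\gamma$, or an outer involution of $\mathrm{PGL}_2(r)$. By Lang–Steinberg, each class contains an embedding $\rho$ with $F\rho=\rho\alpha$. Its image lies in $G$ and is normalised by $\phi$. So the stabiliser is $\langle\phi\rangle$.

**Maximality.** Let $M$ be a maximal subgroup of $G$ containing $N$, and consider the cases of Theorem 2.4. Lie primitivity excludes (a), the minimality of $q$ excludes (b), and Lagrange's theorem excludes (c). So $M$ is almost simple. Its socle $K$ contains $H$, because $M/K$ is soluble.

In characteristic not dividing $r$, the group $H$ has no non-trivial projective representation of degree less than $d\ge12$. This excludes (e), where $K$ has one of degree at most 7. It also excludes $K={}^3D_4(2)$, which has one of degree 8 in characteristic 2. By Theorem 2.3, $K=H$, and so $M=N$. ∎
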